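\documentclass[reqno,11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Omegaext}{\Omega^\ext}
\newcommand{\dr}{\,\mathrm{d}}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\Lmin}{L_{\min}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Escobar-type bounds for all exterior Steklov eigenvalues}
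\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Steklov problem outside a bounded convex domain in $\R^n$. For $n\ge3$, Bundrock, Girouard, Grebenkov, Levitin and Polterovich estimated its first eigenvalue from below by the logarithmic mean of the principal curvatures. We extend their estimate to the whole spectrum and prove that only balls attain it, which they had conjectured for the first eigenvalue. In every dimension $n\ge2$ we show that if the principal curvatures are at least one, then each exterior Steklov eigenvalue is at least the corresponding eigenvalue for the unit ball. In the plane this answers their question on an exterior version of Payne's inequality. For $n\ge4$, no differentiable mean of the principal curvatures can replace the smallest curvature in this comparison.
\end{abstract}

{\small\tableofcontents}

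\section{Introduction and main results}

\subsection{Statement of the problem}

Throughout the paper, $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain whose boundary $\Sigma$ is of class $C^{1,1}$. We write $\Omegaext=\R^n\setminus\overline\Omega$, and denote by $N$ the unit normal on $\Sigma$ pointing into $\Omegaext$. The exterior Steklov problem reads
\begin{equation}\label{eq:ES}
\begin{cases}
\Delta U=0&\text{in }\Omegaext,\\
-\partial_NU=\sigma U&\text{on }\Sigma,\\
U(x)=O(|x|^{2-n})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
We use the following facts from \cite{BGGLP}. The eigenvalues form a sequence $\sigma_1(\Omegaext)<\sigma_2(\Omegaext)\le\dots\nearrow+\infty$, in which $\sigma_1=0$ if $n=2$ and $\sigma_1>0$ if $n\ge3$. The eigenfunctions have finite Dirichlet energy, and their traces can be chosen to be an orthonormal basis of $L^2(\Sigma)$. Every linear combination $U$ of the first $k$ eigenfunctions satisfies
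\begin{equation}\label{eq:energy}
\int_{\Omegaext}|\nabla U|^2\dr x\le\sigma_k(\Omegaext)\int_\Sigma U^2\dr S .
\end{equation}

Let $\mathcal H_{<\ell}$ be the space of harmonic polynomials on $\R^n$ of degree less than $\ell$, and let $k_\ell$ be its dimension. Thus $k_0=0$, $k_1=1$ and $k_2=n+1$. For $k\ge1$ define the \emph{degree} $\ell=\ell(k)$ by $k_\ell<k\le k_{\ell+1}$. The eigenvalues for the unit ball are
\[
\sigma_k(B_1^\ext)=n-2+\ell(k).
\]

The shape operator $\sS=\mathrm dN$ exists at almost every $s\in\Sigma$. Its eigenvalues are the principal curvatures $\kappa_1(s),\dots,\kappa_{n-1}(s)\ge0$, and $H$ denotes their sum. We put
\[
\kmin:=\essinf_{s\in\Sigma}\min_i\kappa_i(s),\qquad \zeta(s,t):=\prod_{i=1}^{n-1}\bigl(1+t\kappa_i(s)\bigr).
\]
For $n\ge3$, the logarithmic mean $L(s)$ of the principal curvatures is given by
\begin{equation}\label{eq:L}
(n-2)L(s)=\left(\int_0^\infty\frac{\mathrm dt}{\zeta(s,t)}\right)^{-1},
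\end{equation}
see \cite[\S6.2]{BGGLP}. We set $\Lmin:=\essinf_\Sigma L\ge\kmin$ and $\beta:=(n-2)\Lmin$.

\subsection{Escobar-type lower bounds for all eigenvalues}

The first nonzero \emph{interior} Steklov eigenvalue of a smooth convex domain is at least $\kmin$. This is due to Payne \cite{Payne} in the plane, and to Xia and Xiong \cite{XiaXiong} in higher dimensions, where it had been conjectured by Escobar. Z.~Wang \cite{ZWang} recently obtained the analogous sharp interior bounds in degrees $\ell=2$ and $\ell=3$.

For the exterior problem, Bundrock, Girouard, Grebenkov, Levitin and Polterovich \cite[Theorem 1.11]{BGGLP} proved that
\begin{equation}\label{eq:old}
\sigma_1(\Omegaext)\ge\beta,\qquad n\ge3 .
\end{equation}
Niu and T.~Wang \cite{NiuWang} generalised \eqref{eq:old} to the $p$-Laplacian, and an earlier bound of Xiong \cite{Xiong} uses the support function instead of the curvatures. These three lower bounds concern only the first eigenvalue. Two questions about \eqref{eq:old} were left open in \cite[\S1.3.2]{BGGLP}: whether equality forces $\Omega$ to be a ball, and whether the analogue $\sigma_2(\Omegaext)\ge\kmin$ of Payne's inequality holds in the plane.

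Our first result compares the entire exterior spectrum with that of a ball. Its case $n=k=2$ answers the second question.

\begin{theorem}\label{thm:ball}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with $C^{1,1}$ boundary. Then
\begin{equation}\label{eq:ball}
\sigma_k(\Omegaext)\ge\kmin\,\sigma_k(B_1^\ext)\qquad\text{for all }k\ge1 .
\end{equation}
For any given $k$, other than $k=1$ in dimension two, equality holds if and only if $\Omega$ is a ball.
\end{theorem}

The right-hand side of \eqref{eq:ball} equals $(n-2)\kmin+\ell\kmin$. For $n\ge3$ its first term can be raised to $\beta$. The resulting bound has \eqref{eq:old} as its case $k=1$, and it settles the first question.

\begin{theorem}\label{thm:log}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded convex domain with $C^{1,1}$ boundary. Let $k\ge1$ and $\ell=\ell(k)$. Then
\begin{equation}\label{eq:log}
\sigma_k(\Omegaext)\ge\beta+\vartheta\,\ell\,\kmin .
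\end{equation}
Here $\vartheta=1$ if $n\le4$, or $\ell\le1$, or $\kmin=0$, and otherwise
\begin{equation}\label{eq:theta}
\vartheta=\frac{\beta+\ell\kmin+(\Lmin-\kmin)}{\beta+\ell\kmin+(n-3)(\Lmin-\kmin)}\in\left(\tfrac12,1\right].
\end{equation}
For any given $k$, equality holds in \eqref{eq:log} if and only if $\Omega$ is a ball.
\end{theorem}

Theorems \ref{thm:ball} and \ref{thm:log} are proved in \S\ref{sec:lower}.

\begin{remark}
The bound \eqref{eq:log} is never weaker than \eqref{eq:ball}. Indeed, in the case \eqref{eq:theta} we have $(1-\vartheta)\ell\kmin\le(n-4)(\Lmin-\kmin)\le\beta-(n-2)\kmin$.
\end{remark}

\subsection{Other means of the principal curvatures}

For $k=1$, inequality \eqref{eq:old} allows one to replace the smallest curvature in \eqref{eq:ball} by the logarithmic mean, and hence by the geometric mean \cite[Corollary 1.12]{BGGLP}. The next result describes what happens for higher eigenvalues. By a \emph{differentiable mean} we understand a symmetric function $\mathcal M$ on $(0,\infty)^{n-1}$ which is differentiable at $(1,\dots,1)$ and satisfies $\mathcal M(t,\dots,t)=t$. The logarithmic, geometric and harmonic means are examples.

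\begin{theorem}\label{thm:means}
For smooth bounded domains $\Omega\subset\R^n$ with positive principal curvatures, consider the inequality
\begin{equation}\label{eq:means}
\sigma_k(\Omegaext)\ge\min_\Sigma\mathcal M(\kappa_1,\dots,\kappa_{n-1})\cdot\sigma_k(B_1^\ext).
\end{equation}
\begin{enumerate}
\item[\textup{(a)}] If $n\ge4$, then for every differentiable mean it fails for some $\Omega$ and $k$.
\item[\textup{(b)}] If $n=3$, then for the logarithmic mean it fails for some $\Omega$ and $k$.
\item[\textup{(c)}] If $n=3$, then for the geometric mean it holds for all $\Omega$ and all $k\le4$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{sec:means}. We have not been able to decide the two remaining cases.

\begin{open}
Does \eqref{eq:log} hold with $\vartheta=1$ when $n\ge5$ and $\ell\ge2$? Does \eqref{eq:means} hold for the geometric mean when $n=3$ and $k\ge5$?
\end{open}

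\subsection{Exterior Robin problem}

Consider the Robin Laplacian in $\Omegaext$, with the quadratic form $\int_{\Omegaext}|\nabla U|^2\dr x+\alpha\int_\Sigma U^2\dr S$. It has at least $k$ negative eigenvalues if and only if $\alpha<-\sigma_k(\Omegaext)$. This duality is due to Bundrock, see \cite[\S1.3.4]{BGGLP}. Together with Theorem \ref{thm:ball} it gives the following.

\begin{corollary}
Suppose that $\kmin\ge1/R$. Then, for every $\alpha\in\R$, the Robin Laplacian in $\Omegaext$ has at most as many negative eigenvalues as the Robin Laplacian outside a ball of radius $R$.
\end{corollary}

\subsection{Outline of the paper and discussion}

We follow Thomson's principle: a lower bound for the eigenvalues is obtained by carrying a prescribed flux from $\Sigma$ to infinity with little energy. Carrying it along the normal lines gives \eqref{eq:old}; this is the dual form of the argument in \cite{BGGLP}. For higher eigenvalues the flux must also move tangentially, so that its positive and negative parts cancel. Tangential motion is expensive in directions of large curvature, since the normal lines diverge quickly there. In \S\ref{sec:flux} we prove a boundary inequality which controls this cost, provided that the flux satisfies $k_\ell$ linear conditions. For $\ell=1$ it is the known dual form of Colesanti's inequality \cite{Colesanti}, see \cite{KM,MiaoWang}. The exterior flux is constructed in \S\ref{sec:lower}, and \S\ref{sec:means} deals with other means.

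The boundary inequality rests on an estimate for approximation by harmonic polynomials inside $\Omega$, proved in \S\ref{sec:approx}. That section builds on several earlier ideas. The concave weight is that of Xia and Xiong \cite{XiaXiong}, and the Bochner identities for its powers are versions of those in \cite{QiuXia,Nguyen}. Applying a Poincar\'e inequality to the derivatives of an auxiliary solution goes back to Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. These tools were combined in \cite{ZWang} for the interior problem in degrees two and three. For log-concave measures, a Bochner estimate on curl-free symmetric tensor fields appears in \cite[\S4]{BK}, and sharp polynomial approximation is obtained in \cite{Gaussian}. A related induction on the degree was used by Lin, Wang and Xu \cite{LWX} for the Laplacian on two-spheres. Our additional task is to keep all tensors trace-free, because otherwise the number of linear conditions would exceed $k_\ell$. This is achieved by a penalisation and the algebraic Lemma \ref{lem:algebra}.

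\section{Approximation by harmonic polynomials}\label{sec:approx}

The aim of this section is the following estimate, in which $\nabla$ is the full Euclidean gradient.

\begin{proposition}\label{prop:approx}
Suppose that $\kmin\ge1$, and let $\ell\ge1$. Every harmonic function $u\in H^2(\Omega)$ satisfies
\[
(\ell-1)\min_{p\in\mathcal H_{<\ell}}\int_\Sigma|\nabla u-\nabla p|^2\dr S\le\int_\Omega|\nabla^2u|^2\dr x .
\]
\end{proposition}

\subsection{An algebraic inequality}

We work with polynomials in an auxiliary variable $y\in\R^n$ and write $D_a=\partial/\partial y_a$. In the Fischer inner product the monomials are orthogonal, $|y^\alpha|^2=\alpha!$, and $D_a$ is adjoint to multiplication by $y_a$. The squared norm of an array of polynomials is the sum of the squared norms of its entries.

Let $T=(T_1,\dots,T_n)$ consist of homogeneous polynomials of degree $d$. Write $y\cdot T=\sum_ay_aT_a$ and $D\cdot T=\sum_aD_aT_a$. Euler's identity and the relation $D_ay_b=\delta_{ab}+y_bD_a$ give
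\begin{equation}\label{eq:fischer}
\sum_{a,b}|D_aT_b|^2=d\,|T|^2,\qquad |y\cdot T|^2=|T|^2+\sum_{a,b}\langle D_aT_b,D_bT_a\rangle\le(d+1)|T|^2 .
\end{equation}

For $j\ge1$, let $E_j$ be the space of symmetric trace-free $j$-tensors on $\R^n$. The isometry $e\mapsto(j!)^{-1/2}e(y,\dots,y)$ identifies it with the space of homogeneous harmonic polynomials of degree $j$. Define an operator $\sA$ on $\R^n\otimes E_j$ by
\begin{equation}\label{eq:A}
(\sA T)_b:=jT_b+\sum_c(y_bD_c-y_cD_b)T_c=(j+1)T_b-D_b(y\cdot T)+y_b\,D\cdot T .
\end{equation}
The first expression shows that $(\sA T)_b$ is harmonic. The second shows that $\sA$ is symmetric and, by \eqref{eq:fischer}, that
\[
\langle\sA T,T\rangle=\frac12\sum_{a,b}|D_aT_b-D_bT_a|^2+|D\cdot T|^2 .
\]
Hence $\sA\ge0$, and the kernel of $\sA$ is the subspace $E_{j+1}\subset\R^n\otimes E_j$.

For a square array $Z=(Z_{ab})$ we write $[Z]:=\sum_{a,b}\langle Z_{ab},Z_{ba}\rangle$, and we denote its $a$th row by $Z_{a\bullet}$.

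\begin{lemma}\label{lem:algebra}
Let $X_{ab}=X_{ba}\in E_j$, let $M\ge0$, and put $Z_{a\bullet}=(I+M\sA)X_{a\bullet}$. Then
\[
[Z]+\frac1{3j}\Bigl|\sum_aZ_{aa}\Bigr|^2\ge|X|^2 .
\]
\end{lemma}

\begin{proof}
Set $Y_{a\bullet}=\sA X_{a\bullet}$, $P_a=y\cdot X_{a\bullet}$, $R_a=D\cdot X_{a\bullet}$ and $\tau=\sum_aX_{aa}$. By \eqref{eq:A},
\[
Y_{ab}=Y'_{ab}+y_bR_a,\qquad\text{where }Y'_{ab}:=(j+1)X_{ab}-D_bP_a .
\]

We first show that $[Y']\ge0$; harmonicity is not used in this step. Subtracting $D_aD_b\phi$ from $X_{ab}$, with $\phi$ homogeneous of degree $j+2$, leaves $Y'$ unchanged and subtracts $(j+1)(j+2)\phi$ from $y\cdot P$. So in this step we may assume that $y\cdot P=0$. By \eqref{eq:fischer} we then have $\sum\langle D_aP_b,D_bP_a\rangle=-|P|^2$, and the symmetric part of the array $(D_bP_a)$ has squared norm $\frac j2|P|^2$. Since $X$ is symmetric and $\sum\langle X_{ab},D_bP_a\rangle=|P|^2$, the Cauchy--Schwarz inequality gives $|P|^2\le\frac j2|X|^2$. Therefore
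\[
[Y']=(j+1)^2|X|^2-(2j+3)|P|^2\ge\left(\tfrac j2+1\right)|X|^2\ge0 .
\]

We return to the original $X$. We have $\sum_aD_aY'_{ab}=(j+1)R_b-D_b(\tau+y\cdot R)$ and $\sum\langle y_bR_a,y_aR_b\rangle=|R|^2+|D\cdot R|^2$. Also $|y\cdot R|^2\le j|R|^2$ by \eqref{eq:fischer}. Hence
\begin{align*}
[Y]&=[Y']+(2j+3)|R|^2-2|y\cdot R|^2-2\langle\tau,y\cdot R\rangle+|D\cdot R|^2\\
&\ge\frac3j|y\cdot R|^2-2|\tau|\,|y\cdot R|\ge-\frac j3|\tau|^2 .
\end{align*}
Finally, $\sum\langle X_{ab},Y_{ab}\rangle\ge0$ because $\sA\ge0$, and the first expression in \eqref{eq:A} gives $\sum_aY_{aa}=j\tau$. Thus $Z=X+MY$ satisfies
\[
[Z]\ge|X|^2-\frac{M^2j}3|\tau|^2,\qquad\sum_aZ_{aa}=(1+Mj)\tau,
\]
and the lemma follows.
\end{proof}

\subsection{A Bochner estimate with constraints}

Let $V\in C^\infty(\R^n)$ satisfy $\nabla^2V\le-I$ and $\max V>0$. For $0\le\delta<\max V$, the set $\cO=\cO_\delta:=\{V>\delta\}$ is a smooth bounded convex domain. We denote its outward unit normal also by $N$. For tensor fields on $\cO$ put
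\[
\|w\|_0^2:=\int_{\partial\cO}\frac{|w|^2}{|\nabla V|}\dr S,\qquad\|w\|_m^2:=\int_\cO\frac{V^{m-1}}{(m-1)!}\,|w|^2\dr x,\quad m\ge1,
\]
and let $(\cdot,\cdot)_m$ be the corresponding inner products. Define
\[
\mathcal S_j:=\left\{w\in H^1(\cO;E_j):\nabla w\in E_{j+1}\text{ a.e.}\right\}.
\]
If $w\in\mathcal S_j\cap H^2$, then $\nabla w\in\mathcal S_{j+1}$. Indeed, $\nabla^2w$ is symmetric in its first two indices, and symmetric and trace-free in its last $j+1$ indices. In the next two lemmas we assume that
\begin{equation}\label{eq:cases}
\text{either}\quad j=1,\ \delta=0,\qquad\text{or}\quad j\ge2,\ \delta>0 .
\end{equation}
In both cases the weight in $\|\cdot\|_j$ is smooth and positive on $\overline\cO$.

\begin{lemma}\label{lem:bochner}
Assume \eqref{eq:cases}. Let $z\in H^1(\cO;E_j)$ be orthogonal to the constant fields with respect to $(\cdot,\cdot)_{j-1}$. Then there exists $v\in\mathcal S_j\cap H^2_{\mathrm{loc}}(\cO)$ such that
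\begin{gather}
(\nabla v,\nabla\phi)_j=(z,\phi)_{j-1}\qquad\text{for all }\phi\in\mathcal S_j,\label{eq:weak}\\
\|\nabla^2v\|_{j+1}^2+\|\nabla v\|_j^2\le\|z\|_{j-1}^2 .\label{eq:bochner}
\end{gather}
\end{lemma}

\begin{proof}
Choose $z_M\in C^\infty(\overline\cO;E_j)$, $M\in\mathbb N$, orthogonal to the constants and converging to $z$ in $H^1$. By the Lax--Milgram lemma there is $v_M\in H^1(\cO;E_j)$ with zero mean such that $W:=(I+M\sA)\nabla v_M$ satisfies
\begin{equation}\label{eq:penal}
(W,\nabla\phi)_j=(z_M,\phi)_{j-1}\qquad\text{for all }\phi\in H^1(\cO;E_j).
\end{equation}
This is the Neumann problem for a system which is coercive on $H^1$ modulo constants, with smooth coefficients, data and boundary. Therefore $v_M\in C^\infty(\overline\cO)$, see \cite[Theorem 4.18]{McLean}.

Regard $W=(W_1,\dots,W_n)$ as a vector field with components in $E_j$, and $\nabla W$ as the array $(\partial_aW_b)$. Put $\omega=V^j/j!$. Two integrations by parts give
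\begin{equation}\label{eq:parts}
\begin{split}
\int_\cO\omega\,[\nabla W]\dr x={}&\int_\cO\left(\omega|\dv W|^2+2\langle\nabla\omega\cdot W,\dv W\rangle+\nabla^2\omega(W,W)\right)\mathrm dx\\
&+\int_{\partial\cO}\Bigl(\omega\sum_{a,b}N_b\langle W_a,\partial_aW_b\rangle-\langle N\cdot W,\dv(\omega W)\rangle\Bigr)\mathrm dS .
\end{split}
\end{equation}

Let $j=1$. Then \eqref{eq:penal} says that $\dv W=0$ in $\cO$ and $N\cdot W=z_M/|\nabla V|$ on $\partial\cO$. On the boundary we have $\omega=0$ and $\nabla\omega=-|\nabla V|N$, so the boundary integral in \eqref{eq:parts} equals $\|z_M\|_0^2$. Since $\nabla^2V\le-I$, we obtain
\[
\int_\cO\omega\,[\nabla W]\dr x+\|W\|_1^2\le\|z_M\|_0^2 .
\]

Let $j\ge2$. Then \eqref{eq:penal} says that $N\cdot W=0$ on $\partial\cO$ and
\[
-z_M=\nabla V\cdot W+\frac V{j-1}\dv W\qquad\text{in }\cO .
\]
The boundary integrand in \eqref{eq:parts} is now $-\omega\,\mathrm{II}(W,W)\le0$, where $\mathrm{II}$ is the second fundamental form of $\partial\cO$. Expanding $\|z_M\|_{j-1}^2$ shows that the volume integral on the right of \eqref{eq:parts} equals
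\[
\|z_M\|_{j-1}^2-\frac1{j-1}\int_\cO\omega|\dv W|^2\dr x+\int_\cO\frac{V^{j-1}}{(j-1)!}\nabla^2V(W,W)\dr x .
\]
Consequently
\[
\int_\cO\omega\left([\nabla W]+\frac{|\dv W|^2}{j-1}\right)\mathrm dx+\|W\|_j^2\le\|z_M\|_{j-1}^2 .
\]

In both cases we apply Lemma \ref{lem:algebra} pointwise, with $X=\nabla^2v_M$ and $Z=\nabla W$. We also have $|W|^2\ge|\nabla v_M|^2+M^2|\sA\nabla v_M|^2$, because $\sA\ge0$. It follows that
\[
\|\nabla^2v_M\|_{j+1}^2+\|\nabla v_M\|_j^2+M^2\|\sA\nabla v_M\|_j^2\le\|z_M\|_{j-1}^2 .
\]
Thus a subsequence of $v_M$ converges weakly in $H^1$ and in $H^2_{\mathrm{loc}}$ to a field $v$ with $\sA\nabla v=0$, that is, $v\in\mathcal S_j$. Lower semicontinuity gives \eqref{eq:bochner}. If $\phi\in\mathcal S_j$, then $\sA\nabla\phi=0$, so the left-hand side of \eqref{eq:penal} is $(\nabla v_M,\nabla\phi)_j$. Passing to the limit gives \eqref{eq:weak}.
\end{proof}

\subsection{Induction on the order of the tensors}

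Fix $\ell\ge1$ and put $\mathcal P_j:=\{\nabla^jp:p\in\mathcal H_{<\ell}\}\subset\mathcal S_j$.

\begin{lemma}\label{lem:induction}
Assume \eqref{eq:cases} and $j\le\ell$. Then every $w\in\mathcal S_j$ satisfies
\[
(\ell-j)\min_{q\in\mathcal P_j}\|w-q\|_{j-1}^2\le\|\nabla w\|_j^2 .
\]
\end{lemma}

\begin{proof}
We use descending induction on $j$, the case $j=\ell$ being trivial. Let $j<\ell$, let $q$ attain the minimum, and put $z=w-q$. Then $z$ is orthogonal to $\mathcal P_j$. This space contains all constant $E_j$-valued fields, so Lemma \ref{lem:bochner} provides a field $v$.

Taking $\phi\in\mathcal P_j$ in \eqref{eq:weak} shows that $\nabla v$ is orthogonal to $\mathcal P_{j+1}$ with respect to $(\cdot,\cdot)_j$. Hence
\[
(\ell-j-1)\|\nabla v\|_j^2=(\ell-j-1)\min_{q'\in\mathcal P_{j+1}}\|\nabla v-q'\|_j^2\le\|\nabla^2v\|_{j+1}^2 .
\]
For $j\ge2$ this is the induction hypothesis applied to $\nabla v\in\mathcal S_{j+1}$. For $j=1$ we apply the hypothesis to $\nabla v$ on $\cO_{\delta'}$ and let $\delta'\searrow0$; the minima converge because $\mathcal P_2$ is finite-dimensional.

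Now \eqref{eq:bochner} gives $(\ell-j)\|\nabla v\|_j^2\le\|z\|_{j-1}^2$. Taking $\phi=w$ in \eqref{eq:weak}, we conclude that
\[
\|z\|_{j-1}^2=(z,w)_{j-1}=(\nabla v,\nabla w)_j\le(\ell-j)^{-1/2}\|z\|_{j-1}\|\nabla w\|_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
By Blaschke's rolling theorem, for each $s\in\Sigma$ the closed unit ball centred at $c(s):=s-N(s)$ contains $\Omega$. We include the argument, since the curvature bound holds only almost everywhere. Let $d$ be the distance to $\Omega$, and let $h$ be the support function of $\Omega$. Outside $\Omega$, the Hessian of the $C^{1,1}$ function $\frac12(1+d)^2$ has eigenvalues $1$ and $(1+d)\kappa_i/(1+d\kappa_i)\ge1$ almost everywhere. So $(1+d(x))^2-|x-c(s)|^2$ is convex on the half-space $\langle x-s,N(s)\rangle\ge0$. It vanishes at $s$ together with its gradient, and is therefore nonnegative there. Letting $x\to\infty$ in the direction $\xi$ gives
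\[
|\xi|-h(\xi)\ge-\langle c(s),\xi\rangle\qquad\text{if }\langle\xi,N(s)\rangle\ge0,
\]
with equality at $\xi=N(s)$. Thus $|\xi|-h(\xi)$ has a local supporting linear function at every $\xi\ne0$, and so it is convex. The last inequality then holds for all $\xi$, which is the required inclusion.

Define
\[
V_0(x):=\frac12\min_{s\in\Sigma}\left(1-|x-c(s)|^2\right),\qquad x\in\R^n .
\]
The function $V_0+\frac12|x|^2$ is concave, and $\{V_0>0\}=\Omega$. Let $V_\eps$ be the convolution of $V_0$ with an even nonnegative mollifier supported in $B_\eps$. Then $\nabla^2V_\eps\le-I$ and $V_\eps\le V_0$ on $\R^n$, and $|\nabla V_\eps|\le1+\eps$ on $\overline\Omega$. The convex domains $\Omega^\eps:=\{V_\eps>0\}\subset\Omega$ converge to $\Omega$ in the Hausdorff distance.

Suppose first that $u$ is harmonic near $\overline\Omega$. Lemma \ref{lem:induction}, with $V=V_\eps$, $j=1$ and $w=\nabla u$, gives
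\[
\frac{\ell-1}{1+\eps}\min_{p\in\mathcal H_{<\ell}}\int_{\partial\Omega^\eps}|\nabla u-\nabla p|^2\dr S\le\int_\Omega|\nabla^2u|^2\dr x .
\]
Hausdorff convergence of convex bodies implies weak convergence of their boundary measures \cite[\S4.2]{Schneider}. Moreover, the $L^2(\Sigma)$ inner product is nondegenerate on $\mathcal P_1$ by the maximum principle. Hence the minima converge as $\eps\to0$, and the proposition holds for such $u$. For a general harmonic $u\in H^2(\Omega)$, place the origin in $\Omega$ and approximate $u$ in $H^2(\Omega)$ by $u(rx)$, $r\nearrow1$.
\end{proof}

\section{A flux inequality on the boundary}\label{sec:flux}

Let $f\in L^2(\Sigma)$ have zero mean. Let $\varphi$ be the solution of $-\Delta_\Sigma\varphi=f$ with zero mean, and put $G:=\nabla_\Sigma\varphi$. Thus
\begin{equation}\label{eq:G}
\int_\Sigma\langle G,\nabla_\Sigma g\rangle\dr S=\int_\Sigma fg\dr S\qquad\text{for all }g\in H^1(\Sigma).
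\end{equation}

\begin{proposition}\label{prop:flux}
Suppose that $\kmin\ge1$, and let $\ell\ge1$. There is a subspace $\mathcal F_\ell\subset L^2(\Sigma)$ of codimension at most $k_\ell$, consisting of functions with zero mean, such that
\begin{equation}\label{eq:flux}
\int_\Sigma\left(\langle\sS G,G\rangle+(\ell-1)|G|^2\right)\mathrm dS\le\int_\Sigma\frac{f^2}{H+\ell-1}\dr S\qquad\text{for all }f\in\mathcal F_\ell .
\end{equation}
For $\ell=1$ it suffices that $\kmin>0$, and $\mathcal F_1$ consists of all functions with zero mean.
\end{proposition}

\begin{proof}
The metric on $\Sigma$ has Lipschitz coefficients, so $\varphi\in H^2(\Sigma)$. Its harmonic extension $u$ to $\Omega$ then belongs to $H^2(\Omega)$; see \cite[Theorems 8.8 and 9.15]{GT} for these two facts. Let $\mathcal F_\ell$ be the space of functions $f$ with zero mean for which
\[
\int_\Sigma\langle\nabla u,\nabla p\rangle\dr S=0\qquad\text{for all }p\in\mathcal H_{<\ell}.
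\]
Constant $p$ impose no condition, so the codimension is at most $1+(k_\ell-1)$.

Write $u_N=\partial_Nu$. Reilly's formula \cite{Reilly} states that
\[
\int_\Omega\left(|\nabla^2u|^2-(\Delta u)^2\right)\mathrm dx=\int_\Sigma\left(2\langle\nabla_\Sigma u,\nabla_\Sigma u_N\rangle-\langle\sS\nabla_\Sigma u,\nabla_\Sigma u\rangle-Hu_N^2\right)\mathrm dS .
\]
For $u\in C^\infty(\overline\Omega)$ its proof only requires $N$ to be Lipschitz. It extends to $H^2(\Omega)$ by density, if the first boundary term is read as a pairing between $H^{1/2}(\Sigma)$ and $H^{-1/2}(\Sigma)$. For our $u$ this term equals $2\int_\Sigma fu_N\dr S$, by \eqref{eq:G}.

If $f\in\mathcal F_\ell$, then the minimum in Proposition \ref{prop:approx} is attained at $p=0$. Hence
\[
\int_\Omega|\nabla^2u|^2\dr x\ge(\ell-1)\int_\Sigma\left(|G|^2+u_N^2\right)\mathrm dS,
\]
which for $\ell=1$ needs no assumption on the curvatures. Substituting this in Reilly's formula gives
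\[
\int_\Sigma\left(\langle\sS G,G\rangle+(\ell-1)|G|^2\right)\mathrm dS\le\int_\Sigma\left(2fu_N-(H+\ell-1)u_N^2\right)\mathrm dS .
\]
The last integrand is at most $f^2/(H+\ell-1)$.
\end{proof}

\section{Lower bounds for the eigenvalues}\label{sec:lower}

\subsection{Carrying the flux to infinity}

As in \cite[\S6.2]{BGGLP}, we use the parallel coordinates $(s,t)\mapsto s+tN(s)$. They give a locally bi-Lipschitz bijection of $\Sigma\times[0,\infty)$ onto $\R^n\setminus\Omega$, with Jacobian $\zeta$. The Dirichlet energy on the parallel hypersurface $\Sigma_t$ at distance $t$ is
\[
\mathcal E_t[g]:=\int_\Sigma\left|(I+t\sS)^{-1}\nabla_\Sigma g\right|^2\zeta\dr S .
\]
For $w(s,t)=U(s+tN(s))$ we have
\begin{equation}\label{eq:parallel}
\int_{\Omegaext}|\nabla U|^2\dr x=\int_0^\infty\left(\int_\Sigma(\partial_tw)^2\zeta\dr S+\mathcal E_t[w(\cdot,t)]\right)\mathrm dt .
\end{equation}

In the next lemma, $\chi(t)$ is the fraction of the flux $f$ which reaches $\Sigma_t$.

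\begin{lemma}\label{lem:thomson}
Let $U$ be a linear combination of the first $k$ eigenfunctions of \eqref{eq:ES}, whose trace $f$ has unit norm in $L^2(\Sigma)$. Let $\chi\in C^1([0,\infty))$ be bounded, with $\chi(0)=1$, and suppose that $\chi(t)\to0$ as $t\to\infty$ if $n=2$. Let $\mathcal R\ge0$ be a measurable function such that
\begin{equation}\label{eq:R}
\left(\int_\Sigma fg\dr S\right)^2\le\mathcal R(t)\,\mathcal E_t[g]\qquad\text{for all }g\in H^1(\Sigma),\ t>0 .
\end{equation}
If
\[
\mathcal C:=\int_\Sigma f^2\int_0^\infty\frac{\chi^2}\zeta\dr t\dr S+\int_0^\infty(\chi')^2\,\mathcal R\dr t
\]
is finite, then $\sigma_k(\Omegaext)\ge1/\mathcal C$. In the case of equality,
\begin{equation}\label{eq:equality}
\partial_tw=-\sigma_k\frac{\chi f}\zeta,\qquad\mathcal E_t[w(\cdot,t)]=\sigma_k^2(\chi')^2\mathcal R\qquad\text{almost everywhere.}
\end{equation}
If $\chi\equiv1$, then \eqref{eq:R} is not needed and $(\chi')^2\mathcal R$ is read as zero.
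\end{lemma}

\begin{proof}
The function $t\mapsto\chi(t)\int_\Sigma fw(\cdot,t)\dr S$ equals $1$ at $t=0$, and it tends to zero at infinity by \eqref{eq:ES}. Integrating its derivative and using \eqref{eq:R}, we get
\[
1\le-\int_0^\infty\!\!\int_\Sigma\chi f\,\partial_tw\dr S\dr t+\int_0^\infty|\chi'|\,\mathcal R^{1/2}\,\mathcal E_t[w(\cdot,t)]^{1/2}\dr t .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:parallel} and \eqref{eq:energy}, the right-hand side is at most $(\mathcal C\sigma_k)^{1/2}$. The equality case of the Cauchy--Schwarz inequality gives \eqref{eq:equality}.
\end{proof}

If $f$ has zero mean, then by \eqref{eq:G} we may take $\mathcal R(t)=\int_\Sigma|(I+t\sS)G|^2\zeta^{-1}\dr S$. Let $G_i$ be the components of $G$ in the principal directions. With this choice,
\begin{equation}\label{eq:cost}
\mathcal C=\int_\Sigma\Bigl(Af^2+\sum_iB_iG_i^2\Bigr)\mathrm dS,\qquad A:=\int_0^\infty\frac{\chi^2}\zeta\dr t,\qquad B_i:=\int_0^\infty(\chi')^2\frac{(1+t\kappa_i)^2}\zeta\dr t .
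\end{equation}
If $\kmin=1$, then
\begin{equation}\label{eq:zeta}
\zeta\ge(1+t)^{n-1},\qquad\frac{(1+t\kappa_i)^2}\zeta\le\frac{1+t\kappa_i}{(1+t)^{n-2}}=(1+t)^{3-n}\left(1+(\kappa_i-1)\frac t{1+t}\right).
\end{equation}
The second bound is linear in $\kappa_i$, which is what allows us to apply \eqref{eq:flux}.

\subsection{Comparison with the ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Balls give equality by scaling. We exclude the trivial case $n=2$, $k=1$, so that $\sigma_k>0$. If $\kmin=0$, the inequality is strict. Otherwise we rescale so that $\kmin=1$.

Let $\ell=\ell(k)$, and put $\mathcal F_0=L^2(\Sigma)$. Since $k>k_\ell$, some linear combination $U$ of the first $k$ eigenfunctions has a trace $f\in\mathcal F_\ell$ of unit norm. Take $\chi(t)=(1+t)^{-\ell}$ in Lemma \ref{lem:thomson}. By \eqref{eq:zeta},
\begin{equation}\label{eq:Aball}
A\le\frac1{2\ell+n-2},
\end{equation}
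with equality only at points where all $\kappa_i$ equal $1$. For $\ell=0$ this already gives $\mathcal C\le1/(n-2)$. For $\ell\ge1$, \eqref{eq:zeta} also gives
\[
B_i\le\frac{\ell^2}{2\ell+n-2}\left(1+\frac{\kappa_i-1}{2\ell+n-1}\right)\le\frac{\ell}{2\ell+n-2}\,(\kappa_i+\ell-1).
\]
Since $H\ge n-1$, Proposition \ref{prop:flux} yields
\[
\mathcal C\le\frac1{2\ell+n-2}\left(1+\frac\ell{\ell+n-2}\right)=\frac1{n-2+\ell}.
\]
This proves \eqref{eq:ball}.

Suppose that $\sigma_k=n-2+\ell$. Then \eqref{eq:equality} holds, and \eqref{eq:Aball} is an equality almost everywhere on $\{f\ne0\}$. By \eqref{eq:equality}, $U$ vanishes on the normal ray from almost every point of $\{f=0\}$. A nonzero harmonic function cannot vanish on a set of positive measure, so $f\ne0$ almost everywhere. Therefore $\sS=I$ almost everywhere. The Lipschitz map $s\mapsto s-N(s)$ is then constant, and $\Sigma$ is a unit sphere.
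\end{proof}

\subsection{The bound with the logarithmic mean}

Let $n\ge3$. Denote by $H_t:=\partial_t\zeta/\zeta$ the sum of the principal curvatures $\kappa_i/(1+t\kappa_i)$ of $\Sigma_t$, and put $J(s,t):=\int_t^\infty\zeta(s,r)^{-1}\dr r$.

\begin{lemma}\label{lem:logmean}
Suppose that $\kmin>0$. At almost every point of $\Sigma$ we have
\begin{equation}\label{eq:H}
\frac1{\zeta H_t}\le\frac{n-2}{n-1}\,J\quad\text{for all }t\ge0,\qquad H\ge(n-1)\Lmin,
\end{equation}
and, for every nonnegative nonincreasing function $\phi\in C^1([0,\infty))$,
\begin{equation}\label{eq:domination}
\int_0^\infty\frac\phi\zeta\dr t\le\int_0^\infty\frac{\phi(t)}{(1+\Lmin t)^{n-1}}\dr t .
\end{equation}
\end{lemma}

\begin{proof}
We suppress the variable $s$. By the inequality between the geometric and arithmetic means, $\zeta(t+r)/\zeta(t)\le\left(1+\frac{rH_t}{n-1}\right)^{n-1}$. Integrating the reciprocals in $r$ shows that $q:=\zeta J$ satisfies $H_tq\ge\frac{n-1}{n-2}$. By \eqref{eq:L} we have $q(0)=\frac1{(n-2)L}$, and \eqref{eq:H} follows.

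Next, $q'=H_tq-1\ge\frac1{n-2}$, and so $q(t)\ge\frac{1+Lt}{(n-2)L}$. Since $J'/J=-1/q$, this gives
\[
J(t)\ge\frac{(1+Lt)^{2-n}}{(n-2)L}=\int_t^\infty(1+Lr)^{1-n}\dr r,
\]
with equality at $t=0$. As $\phi'\le0$, we obtain
\[
\int_0^\infty\frac\phi\zeta\dr t=\phi(0)J(0)+\int_0^\infty\phi'J\dr t\le\int_0^\infty\phi(t)(1+Lt)^{1-n}\dr t .
\]
It remains to use $L\ge\Lmin$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
For a ball we have $\Lmin=\kmin$ and $\vartheta=1$, so equality holds. The rest of the proof is divided into three cases.

\emph{Case 1: $\ell\kmin=0$.} The inequality follows from \eqref{eq:old}. If equality holds, then $\sigma_1=\beta$, and in particular $\beta>0$. Apply Lemma \ref{lem:thomson} to the first eigenfunction with $\chi\equiv1$. By \eqref{eq:L} we have $\mathcal C\le1/\beta$, so \eqref{eq:equality} holds. Its second identity shows that $w$ depends only on $t$; thus $f$ is a nonzero constant. Its first identity then shows that $\zeta$ does not depend on $s$, and that $\partial_tw$ does not vanish.

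Consequently, for $t>0$ the hypersurface $\Sigma_t$ is a regular level set of the harmonic function $U$, and hence is smooth. Its mean curvature $H_t=\partial_t\zeta/\zeta$ is constant. By Alexandrov's theorem, a closed connected embedded hypersurface of constant mean curvature is a sphere. So $\Omega+B_t$ is a ball, and therefore $\Omega$ is a ball.

\smallskip
In the other two cases we rescale so that $\kmin=1$, and choose $U$ and $f\in\mathcal F_\ell$ as in the proof of Theorem \ref{thm:ball}. Write $\mu:=\Lmin$, so that $\beta=(n-2)\mu$. If $\mu=1$, the assertion coincides with Theorem \ref{thm:ball}. We therefore assume that $\mu>1$, and prove that \eqref{eq:log} is strict. Put $\rho(t):=(1+\mu t)^{1/\mu}$. Then $\rho\le1+t$ by Bernoulli's inequality, and
\begin{equation}\label{eq:rho}
\int_0^\infty\frac{\rho^{-p}}{(1+\mu t)^{n-1}}\dr t=\frac1{\beta+p},\qquad p\ge0 .
\end{equation}

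\emph{Case 2: $\ell=1$.} The function $f/\zeta$ has zero mean on $\Sigma_t$, and the principal curvatures of $\Sigma_t$ are at least $(1+t)^{-1}$. Applying \eqref{eq:G} and Proposition \ref{prop:flux} on $\Sigma_t$ with $\ell=1$, we see that \eqref{eq:R} holds with
\[
\mathcal R(t)=(1+t)\int_\Sigma\frac{f^2}{\zeta H_t}\dr S .
\]
Take $\chi=(1+t)^{-1}\le\rho^{-1}$. An integration by parts gives $\int_0^\infty(1+t)^{-3}J\dr t=\frac12\int_0^\infty(1-\chi^2)\zeta^{-1}\dr t$. Hence, by \eqref{eq:H}, \eqref{eq:domination} and \eqref{eq:rho},
\begin{align*}
\mathcal C&\le\int_\Sigma f^2\int_0^\infty\frac{n-2+n\chi^2}{2(n-1)\zeta}\dr t\dr S\le\frac1{2(n-1)}\left(\frac{n-2}\beta+\frac n{\beta+2}\right)\\
&=\frac1{\beta+1}-\frac{\beta-(n-2)}{(n-1)\beta(\beta+1)(\beta+2)}<\frac1{\beta+1}.
\end{align*}

\emph{Case 3: $\ell\ge2$.} Put
\[
e:=(n-3)(\mu-1),\qquad\gamma:=\ell+e,\qquad\eta:=\vartheta\ell\le\ell\le\gamma,
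\]
and take
\[
\chi:=\frac{\beta+\eta g}{\beta+\eta},\qquad\text{where }g:=\frac{(\beta+\gamma)\rho^{-\gamma}-\beta}\gamma .
\]
The function $g$ decreases from $1$ to $-\beta/\gamma$. So $\chi$ is nonnegative and decreasing, and $\chi(0)=1$. By \eqref{eq:rho}, the integrals of $1$, $g$ and $g^2$ against $(1+\mu t)^{1-n}\dr t$ are $1/\beta$, $0$ and $1/(\beta+2\gamma)$, respectively. Thus \eqref{eq:domination} gives, in the notation of \eqref{eq:cost},
\begin{equation}\label{eq:Alog}
A\le\frac1{(\beta+\eta)^2}\left(\beta+\frac{\eta^2}{\beta+2\ell+2e}\right).
\end{equation}

Set $m:=2\gamma+n-3$. Then $m\ge\ell$ and $m+\mu=\beta+2\ell+e$. We have $g'=-(\beta+\gamma)\rho^{-\gamma}/(1+\mu t)$, and the last expression in \eqref{eq:zeta} is at most $\rho^{3-n}(1+(\kappa_i-1)t)$. Therefore
\begin{equation}\label{eq:Blog}
\begin{split}
B_i&\le\frac{\eta^2(\beta+\gamma)^2}{(\beta+\eta)^2}\int_0^\infty\frac{\rho^{-m}\left(1+(\kappa_i-1)t\right)}{(1+\mu t)^2}\dr t=\frac{\eta^2(\beta+\gamma)^2}{(\beta+\eta)^2(m+\mu)}\left(1+\frac{\kappa_i-1}m\right)\\
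&\le\frac{\eta^2(\beta+\gamma)^2}{(\beta+\eta)^2(\beta+2\ell+e)}\cdot\frac{\kappa_i+\ell-1}\ell .
\end{split}
\end{equation}
By \eqref{eq:H} and the definition of $\vartheta$,
\begin{equation}\label{eq:Htheta}
H+\ell-1\ge\beta+\ell+\mu-1\ge\vartheta(\beta+\gamma).
\end{equation}
Combining \eqref{eq:Alog}--\eqref{eq:Htheta} with Proposition \ref{prop:flux}, and then using $\eta\le\ell$, we arrive at
\[
\mathcal C\le\frac1{(\beta+\eta)^2}\left(\beta+\frac{\eta^2}{\beta+2\ell+2e}+\frac{\eta(\beta+\ell+e)}{\beta+2\ell+e}\right)\le\frac1{\beta+\eta}.
\]
If $n\ge4$, the last inequality is strict because $e>0$. If $n=3$, the second inequality in \eqref{eq:Htheta} is strict. In both cases Lemma \ref{lem:thomson} gives $\sigma_k>\beta+\vartheta\ell$.
\end{proof}

\section{Bounds and counterexamples for other means}\label{sec:means}

\begin{proof}[Proof of Theorem \ref{thm:means}(a)]
We perturb the ball so that, to first order, its mean curvature does not decrease while one great circle becomes longer. On $\Sp^{n-1}$ let $p(\theta)=\theta_1^2+\theta_2^2$. Then
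\[
(\Delta_{\Sp}+n-1)p^m=4m^2p^{m-1}-(2m-1)(2m+n-1)p^m .
\]
Set
\[
\psi:=1-c_1p-c_2p^2-c_3p^3,\qquad c_1=\frac{n-1}4,\quad c_2=\frac{n+1}{16}\,c_1,\quad c_3=\frac{n+3}{12}\,c_2 .
\]
It follows that $(\Delta_{\Sp}+n-1)\psi=5(n+5)c_3p^3\ge0$. For $n\ge4$ we have $c_1+c_2+c_3\ge\frac34+\frac{15}{64}+\frac{35}{256}>1$, so $\psi<0$ on the great circle $\{p=1\}$.

For small $\eps>0$, let $\Omega_\eps:=\{r\theta:0\le r<1-\eps\psi(\theta)\}$. The shape operator of its boundary is $I+\eps(\nabla_{\Sp}^2\psi+\psi I)+O(\eps^2)$. All partial derivatives of $\mathcal M$ at $(1,\dots,1)$ equal $\frac1{n-1}$, and so
\begin{equation}\label{eq:Mlower}
\min_{\partial\Omega_\eps}\mathcal M(\kappa_1,\dots,\kappa_{n-1})\ge1+o(\eps).
\end{equation}

Let $Y=\operatorname{Re}(\theta_1+\mathrm i\theta_2)^\ell$, $\sigma=n-2+\ell$ and $U_*=r^{-\sigma}Y$. Consider the quadratic form
\[
Q_\eps[U]:=\int_{\Omega_\eps^\ext}|\nabla U|^2\dr x-\sigma\int_{\partial\Omega_\eps}U^2\dr S .
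\]
Since $|\nabla_{\Sp}Y|^2=\frac12\Delta_{\Sp}Y^2+\ell\sigma Y^2$, we have
\begin{align*}
Q_\eps[U_*]&=\eps\int_{\Sp^{n-1}}\psi\left(|\nabla_{\Sp}Y|^2-\sigma^2Y^2+(n-1)\sigma Y^2\right)\mathrm dS+O(\eps^2)\\
&=\eps\int_{\Sp^{n-1}}\left(\tfrac12\Delta_{\Sp}\psi+\sigma\psi\right)Y^2\dr S+O(\eps^2).
\end{align*}
As $\ell\to\infty$, the normalised measures $Y^2\dr S$ concentrate on $\{p=1\}$. We can therefore fix $\ell$ so large that the last integral is negative.

Let $\mathcal L$ be the $k_\ell$-dimensional span of the functions $r^{2-n-i}Y_i$, where $Y_i$ is a spherical harmonic of degree $i<\ell$. The form $Q_0$ is negative definite on $\mathcal L$, and the mixed terms of $Q_\eps$ between $\mathcal L$ and $U_*$ are $O(\eps)$. Hence there is $c>0$ such that $Q_\eps[U]\le-c\eps\int_{\partial\Omega_\eps}U^2\dr S$ on $\mathcal L\oplus\R U_*$ for all small $\eps$. The min--max principle \cite[\S3.1]{BGGLP} gives $\sigma_k(\Omega_\eps^\ext)\le\sigma_k(B_1^\ext)-c\eps$ for $k=k_\ell+1$. By \eqref{eq:Mlower}, inequality \eqref{eq:means} fails for small $\eps$.
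\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:means}(b)]
Let $\Omega$ be the prolate spheroid with semi-axes $a,a,1$, where $0<a<1$. Then $\Lmin=\frac{1-a^2}{2a\log(1/a)}$ by \cite[\S6.2]{BGGLP}, and $|\Sigma|\ge2\pi a$. Fix $a$ so small that $\Lmin^2|\Sigma|>4\pi$. By Weyl's law \cite[\S1.3.5]{BGGLP}, $\sigma_k(\Omegaext)\sim(4\pi k/|\Sigma|)^{1/2}$ as $k\to\infty$. Hence
\[
\lim_{k\to\infty}\frac{\sigma_k(\Omegaext)}{\sigma_k(B_1^\ext)}=\left(\frac{4\pi}{|\Sigma|}\right)^{1/2}<\Lmin .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:means}(c)]
The case $k=1$ is \cite[Corollary 1.12]{BGGLP}. After rescaling, it remains to show that $\kappa_1\kappa_2\ge1$ implies $\sigma_2(\Omegaext)\ge2$. Choose a combination of the first two eigenfunctions whose trace $f$ has zero mean and unit norm. By Lichnerowicz's theorem, the first nonzero Laplace eigenvalue of a closed surface with Gaussian curvature at least $1$ is at least $2$. Together with Proposition \ref{prop:flux} for $\ell=1$ and the inequality $H\ge2$, this gives
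\begin{equation}\label{eq:two}
\int_\Sigma|G|^2\dr S\le\frac12,\qquad\int_\Sigma\langle\sS G,G\rangle\dr S\le\frac12 .
\end{equation}

Take $\chi=(1+t)^{-1}$ in \eqref{eq:cost}. Since $\zeta\ge(1+t)^2$, we have $A\le\frac13$. Write $\kappa=\kappa_i$. The other principal curvature is at least $1/\kappa$, so
\[
B_i\le\int_0^\infty\frac{1+\kappa t}{1+t/\kappa}\,\frac{\mathrm dt}{(1+t)^4}=\frac\kappa6+\int_0^\infty\frac{\kappa(1-t^2)}{(\kappa+t)(1+t)^4}\dr t .
\]
After the substitution $t\mapsto1/t$ on $(1,\infty)$, the last integral becomes
\[
\int_0^1\frac{(1-t^2)^2}{(1+t)^4}\,\frac{\kappa\dr t}{(\kappa+t)(1+\kappa t)}\le\int_0^1\frac{(1-t)^2}{(1+t)^4}\dr t=\frac16 .
\]
Thus $B_i\le\frac16(1+\kappa_i)$, and \eqref{eq:two} gives $\mathcal C\le\frac13+\frac16=\frac12$. Lemma \ref{lem:thomson} completes the proof.
\end{proof}

\end{document}
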